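\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rank}{rank}

\title{Rigidity on expanding circles and spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Nixon, Schulze, Tanigawa and Whiteley which characterises the generic isostatic frameworks on concentric circles with variable radii. It is shown that every infinitesimal motion of a minimally dependent framework is the sum of a translation and a motion in which no radius changes. The theorem then follows by counting dimensions. The same argument proves the companion theorem for concentric $2$-spheres with at most two variable radii.
\end{abstract}

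\section{Introduction}

A \emph{framework} $(G,p)$ consists of a simple graph $G=(V,E)$ and a point $p_v$ of Euclidean space for each vertex $v$. It is \emph{rigid} if the only continuous motions of the points which keep the edge lengths fixed are congruences. For generic $p$ this depends on $G$ alone. On the line it amounts to connectivity, and in the plane it is described by the edge counts of Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam}.

Nixon, Schulze, Tanigawa and Whiteley \cite{NSTW} introduced a model lying between two consecutive dimensions. The points are placed on concentric $d$-spheres in $\mathbb{R}^{d+1}$. Vertices of the same colour share a sphere whose radius may change, and uncoloured vertices stay on the unit sphere. Their main theorem \cite[Theorem 4.4]{NSTW} characterises the generic isostatic frameworks for $d=1$, and has the results for the line and the plane as its extreme cases. They also settle the case $d=2$ with at most two colours \cite[Theorem 4.8]{NSTW}. A related model was later analysed by Schulze, Serocold and Theran \cite{SST}, but there the points are generic in the ambient space, so their radii are all different.

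The proof in \cite{NSTW}, which is the only one we know, works with the graphs that satisfy the counts. It shows that the count function is submodular, proves lemmas on 0-extensions, on 1-extensions and on frameworks with one degree of freedom, and establishes the uniqueness of certain minimal tight sets. These are combined in an induction that removes both vertices and colours.

In this paper we work instead with \emph{circuits}, that is, minimal linearly dependent sets of constraints. We show that for $d=1$ every infinitesimal motion of a circuit is a translation plus a motion that fixes all radii (Proposition~\ref{prop:1d}). The count function is the codimension of the space of such sums, so the main theorem (Theorem~\ref{thm:1d}) follows at once. The induction never refers to the sparsity condition, and hence needs no submodularity, tight sets, graph reductions or recolouring. Its geometric input is a single identity, which also gives the theorem for $d=2$ (Theorem~\ref{thm:2d}). Neither Laman's theorem nor any result of \cite{NSTW} is assumed.

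Several ingredients are adapted from earlier work. Lemma~\ref{lem:fixed} is the usual central projection \cite{Wcones,SW}. The count of translations in Lemma~\ref{lem:count} and our degree count correspond to \cite[Proposition 2.1 and Lemma 4.1]{NSTW}. Moving a vertex to special positions on its sphere is the idea of \cite[Lemma 3.5]{NSTW}, which in turn draws on \cite[Section 6]{NOP}, and placing it between two neighbours is the standard proof of 1-extension \cite{TW}. Our identity is the classical self-stress of a complete graph given by an affine dependence; a quadratic in barycentric coordinates also appears in the proof of 1-extension by Heaton and Winter \cite{HW}. Finally, Proposition~\ref{prop:1d} extends the well known fact that circuits of the planar rigidity matroid are rigid, see \cite{GSS}.

The paper is arranged as follows. Section~\ref{sec:model} sets up the model and its circuits. Section~\ref{sec:prelim} counts the obvious motions and examines a vertex of low degree in a circuit. The two characterisations are proved in Section~\ref{sec:comb}, and Section~\ref{sec:concl} contains two remarks on the method.

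\section{Frameworks on concentric spheres}
\label{sec:model}

In this section we recall the model of \cite{NSTW} and slightly enlarge its set of constraints.

Let $G=(V,E)$ be a simple graph on $n$ vertices and let $\mathcal{C}$ be a set of $k$ colours. Let $\chi:V\to\mathcal{C}\cup\{\bullet\}$ be a map which uses every colour; the symbol $\bullet$ marks the uncoloured vertices and is not itself a colour. A \emph{configuration} consists of radii $r:\mathcal{C}\to\mathbb{R}_{>0}$ and points $p_v\in\mathbb{R}^{d+1}$ with $\|p_v\|=r(\chi(v))$, where $r(\bullet)=1$. We then call $(G,\chi,p)$ a \emph{framework on $r\mathbb{S}^d$}. It is \emph{generic} if every rational polynomial vanishing at $(p,r)$ lies in the ideal generated by the polynomials $\|p_v\|^2-r(\chi(v))^2$. All we use is that such a polynomial vanishes at every configuration, a property that survives the deletion of vertices.

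We fix a generic framework throughout. Thus any $d+1$ or fewer of its points are linearly independent, any $d+2$ or fewer are affinely independent, and $\|p_u\|=\|p_v\|$ only if $\chi(u)=\chi(v)$.

For $\dot p:V\to\mathbb{R}^{d+1}$ and $\dot r:\mathcal{C}\to\mathbb{R}$, write $\dot r_v=\dot r(\chi(v))$, with $\dot r(\bullet)=0$. The pair $(\dot p,\dot r)$ is an \emph{infinitesimal motion} if
\begin{align}
p_v\cdot\dot p_v-\dot r_v&=0 \qquad (v\in V),\label{eq:sphere}\\
s_{uv}:=(p_u-p_v)\cdot(\dot p_u-\dot p_v)&=0 \qquad (uv\in E).\label{eq:edge}
\end{align}
The framework is \emph{independent} if these $n+|E|$ equations are linearly independent. It is \emph{isostatic} if, in addition, their rank is $(d+1)n-\binom{d+1}{2}+\min\{k,n-d-1\}$. So isostatic means independent with
\begin{equation}\label{eq:total}
|E|=dn-\binom{d+1}{2}+\min\{k,n-d-1\},
\end{equation}
and our task is to characterise independence.

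The equations (\ref{eq:sphere}) are independent, so their solution space $X$ has dimension $dn+k$. A \emph{constraint} is either an edge $uv$ of the complete graph on $V$, with the linear form $s_{uv}$, or a colour $c$, with the linear form $s_c=\dot r(c)$. Imposing the constraint $c$ freezes the radius of that colour. The words \emph{independent}, \emph{rank} and \emph{span}, applied to a set $F$ of constraints, refer to these forms on $X$. A \emph{motion of $F$} is an element of $X$ on which they all vanish, and a \emph{circuit} is a minimal dependent set. Dependence is expressed by the vanishing of minors, so a set which is dependent at our generic configuration is dependent at every configuration.

Let $V(F)$ be the set of endvertices of the edges in $F$, and let $k(F)$ be the number of colours on $V(F)$. A colour $c$ belonging to a circuit $C$ must occur on $V(C)$, since otherwise $\dot r(c)$ could be varied without affecting the other constraints of $C$. In particular $C$ contains an edge. Every solution of (\ref{eq:sphere}) on a subset of $V$ extends to $V$. Hence, when $F$ is a circuit or a set of edges, we may delete all other vertices and the unused colours, and assume that $V=V(F)$ and $k=k(F)$.

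\section{Preliminary results}
\label{sec:prelim}

\subsection{Counting motions}

Let $r_d$ be the rank function of the generic rigidity matroid in $\mathbb{R}^d$. Thus $r_1(F)=|V|-\omega(F)$, where $\omega(F)$ is the number of components of $(V,F)$.

\begin{lemma}\label{lem:fixed}
For a set $F$ of edges, the motions of $F$ with $\dot r=0$ form a space $M_0$ of dimension $dn-r_d(F)$.
\end{lemma}

\begin{proof}
When $\dot r=0$ the equations become $p_v\cdot\dot p_v=0$ for $v\in V$ and $p_u\cdot\dot p_v+p_v\cdot\dot p_u=0$ for $uv\in F$. They are preserved when $p_v$ and $\dot p_v$ are multiplied by the same nonzero scalar, so we may take $p_v=(q_v,1)$. Here $q$ is generic in $\mathbb{R}^d$, because every map $V\to\mathbb{R}^d$ arises in this way from some configuration. The first equations now say that $\dot p_v=(\dot q_v,-q_v\cdot\dot q_v)$ for some $\dot q_v\in\mathbb{R}^d$. The second become $(q_u-q_v)\cdot(\dot q_u-\dot q_v)=0$, a system of rank $r_d(F)$.
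\end{proof}

For a nonempty set $F$ of edges put
\[
g_1(F)=r_1(F)+\min\{k(F),|V(F)|-2\}.
\]

\begin{lemma}\label{lem:count}
Let $d=1$ and let $F$ be a nonempty set of edges. Then $\rank F\le g_1(F)$. Equality holds if for each motion of $F$ there is a $t\in\mathbb{R}^2$ with $\dot r_v=t\cdot p_v$ for all $v\in V(F)$.
\end{lemma}

\begin{proof}
Assume that $V=V(F)$ and choose a representative vertex $v_c$ of each colour $c$. The translation $\dot p\equiv t$ gives an element of $X$ exactly when $t$ is orthogonal to $n-k$ nonzero vectors, one for each non-representative $u$: the vector is $p_u-p_{v_c}$ if $u$ has colour $c$, and $p_u$ if $u$ is uncoloured. Moving $u$ around its circle turns its own vector and no other, so by genericity no two of the vectors are parallel. Hence these translations form a space $M_1$ of dimension $\max\{0,2-n+k\}$.

The points span $\mathbb{R}^2$, so $M_0\cap M_1=0$. Thus $M_0\oplus M_1$ is a space of motions of $F$ of dimension
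\[
n-r_1(F)+\max\{0,2-n+k\}=\dim X-g_1(F),
\]
which proves the inequality. If a motion has $\dot r_v=t\cdot p_v$ for all $v$, then the translation by $t$ lies in $M_1$ and has the same $\dot r$. So the motion lies in $M_0\oplus M_1$, and the second claim follows.
\end{proof}

\subsection{Vertices of low degree}

Let $C$ be a circuit with $V=V(C)$. A vertex is \emph{free} if it is coloured, no other vertex has its colour, and that colour is not in $C$. Otherwise it is \emph{tied}. We treat the centre of the spheres as an extra neighbour $o$ of each tied vertex, and set $p_o=\dot p_o=0$, so that $s_{ou}=\dot r_u$ on $X$. If $N(v)$ is the set of neighbours of $v$ in $C$, we accordingly put $N^+(v)=N(v)$ when $v$ is free and $N^+(v)=N(v)\cup\{o\}$ when $v$ is tied.

Given $v$, let $S$ be the set of edges of $C$ at $v$ and let $D=C\setminus S$. Let $T$ consist of all pairs of vertices in $N(v)$ and, if $v$ is tied, all colours occurring on $N(v)\cup\{v\}$.

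\begin{lemma}\label{lem:vertex}
Suppose that $|N^+(v)|\le d+2$. Then
\begin{itemize}
\item[(a)] $|N^+(v)|=d+2$;
\item[(b)] $D$ spans $T$, so every motion of $C$ is a motion of $C\cup T$;
\item[(c)] each $f\in D\setminus T$ lies in a circuit $C'\subseteq D\cup T$ which meets $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $N=N(v)$ and $N^+=N^+(v)$. Move $v$ to a point $x$, which may be any nonzero point if $v$ is free, and any point of its sphere if $v$ is tied. This gives a configuration, so $C$ remains dependent. The forms of $D$ and the equations (\ref{eq:sphere}) at the other vertices are independent, and involve neither $x$ nor $\dot p_v$. Hence some linear combination of them equals
\[
L=\sum_{u\in N}\lambda_u(x-p_u)\cdot(\dot p_v-\dot p_u)+\lambda_o(x\cdot\dot p_v-\dot r_v),
\]
where the $\lambda$'s are not all zero. If $v$ is free then $\dot r_v$ does not occur in that combination, so $\lambda_o=0$.

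The coefficient of $\dot p_v$ in $L$ must vanish, that is, $\sum_{u\in N^+}\lambda_u(x-p_u)=0$. The points $p_u$, $u\in N^+$, are affinely independent, so $\sum\lambda_u\ne0$. After scaling we have $\sum\lambda_u=1$ and $x=\sum\lambda_up_u$. The permitted points $x$ do not lie in a hyperplane, which proves (a), and the $\lambda_u$ are the barycentric coordinates of $x$. Substituting $p_u-x=\sum_w\lambda_w(p_u-p_w)$ gives
\begin{equation}\label{eq:key}
L=\sum_{u\in N^+}\lambda_u(p_u-x)\cdot\dot p_u-\lambda_o\dot r_v
=\sum_{\{u,w\}\subseteq N^+}\lambda_u\lambda_w s_{uw}-\lambda_o\dot r_v .
\end{equation}

To prove (b), fix a motion of $D$. On this motion (\ref{eq:key}) vanishes for every permitted $x$. Suppose first that $v$ is tied, and let $u\in N$ and $\kappa=\|p_v\|/\|p_u\|$. Taking $x=\pm\kappa p_u$ we get
\[
(1\mp\kappa)(\pm\kappa\dot r_u-\dot r_v)=0 .
\]
The lower sign gives $\dot r_v=-\kappa\dot r_u$. The upper sign gives $\dot r_v=\kappa\dot r_u$ if $\kappa\ne1$, and this also holds if $\kappa=1$, since then $\chi(u)=\chi(v)$. So $\dot r_u=\dot r_v=0$. Therefore, whether $v$ is tied or free, the terms of (\ref{eq:key}) that involve $o$ are zero. For distinct $u,w\in N$, take $x$ to be the midpoint of $p_u$ and $p_w$, scaled onto the sphere if $v$ is tied. This gives $s_{uw}=0$. Thus every motion of $D$ is a motion of $T$, which proves (b).

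For (c), take $x=p_v$. On $X$ we then have $L=\sum_{u\in N}\lambda_us_{uv}$, and these coefficients are not all zero since $p_v\neq0$. By (\ref{eq:key}), this combination of the forms of $S$ lies in the span of $T$. As $C-f$ is independent, $D-f$ cannot span $T$. Choose $e\in T$ not spanned by $D-f$. Then $e\notin D$, and by (b) the set $D+e$ contains a circuit, which must contain both $e$ and $f$.
\end{proof}

Note that $v\notin V(C')$ in (c), and that by (b) every motion of $C$ is a motion of $C'$.

\section{Combinatorial characterisations}
\label{sec:comb}

\subsection{1-dimensional case}

Let $d=1$ and fix an element of $X$. For an edge $e=uv$, let $t_e\in\mathbb{R}^2$ be the unique vector with
\[
t_e\cdot p_u=\dot r_u,\qquad t_e\cdot p_v=\dot r_v .
\]
When $s_e=0$, this is the velocity that the centre would have if it were carried along by the bar $e$. For a colour $c$ put $t_c=0$.

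\begin{proposition}\label{prop:1d}
For any motion of a circuit $C$, the vectors $t_e$, $e\in C$, are all equal.
\end{proposition}

\begin{proof}
We use induction on $|V(C)|$, and assume that $V=V(C)$. If $\dot r=0$ then every $t_e$ is zero. Otherwise the given motion and the rotation about the centre are linearly independent motions of $C$, so
\[
|C|=\rank C+1\le n+k-1 .
\]
Let $k'$ be the number of colours not in $C$ and let $n_0$ be the number of tied vertices. Then $C$ has at most $n+k'-1$ edges. Each of the $k'$ colours belongs to a free vertex or to at least two tied vertices, so $k'\le n-n_0/2$. Therefore
\[
\sum_{v\in V}|N^+(v)|\le 2(n+k'-1)+n_0<4n ,
\]
and Lemma~\ref{lem:vertex} applies to some vertex $v$.

By parts (a) and (b) of the lemma, $t_e$ takes a single value $t$ on $S\cup T$. Indeed, if $v$ is tied then $\dot r_u=0$ for $u\in N(v)\cup\{v\}$, and $t=0$. If $v$ is free then $S\cup T$ is a $K_4$ with no three points collinear. On its vertices the motion is an infinitesimal isometry $\dot p_u=t+Ap_u$, with $A$ skew-symmetric, and so $\dot r_u=p_u\cdot\dot p_u=t\cdot p_u$.

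By (c), any remaining $f\in C$ lies with some $e\in T$ in a circuit $C'$ on fewer vertices. Our motion is a motion of $C'$, so $t_f=t_e=t$ by induction.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{NSTW}}]\label{thm:1d}
A generic framework $(G,\chi,p)$ on $r\mathbb{S}^1$ with $k$ colours is independent if and only if
\begin{equation}\label{eq:sparse}
|F|\le |V|-\omega(F)+\min\{k(F),|V(F)|-2\}\quad\text{for all nonempty }F\subseteq E .
\end{equation}
It is isostatic if and only if (\ref{eq:sparse}) holds and $|E|=|V|-1+\min\{k,|V|-2\}$.
\end{theorem}

\begin{proof}
The right-hand side of (\ref{eq:sparse}) is $g_1(F)$. If $E$ is independent, then $|F|=\rank F\le g_1(F)$ by Lemma~\ref{lem:count}. If $E$ is dependent, it contains a circuit $C$. By Proposition~\ref{prop:1d}, equality holds in Lemma~\ref{lem:count} for $C$. So $|C|=\rank C+1=g_1(C)+1$, and (\ref{eq:sparse}) fails. The last assertion follows from (\ref{eq:total}).
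\end{proof}

\subsection{2-dimensional case}

With at most two colours the translation does not arise, and the same induction is shorter.

\begin{proposition}\label{prop:2d}
Let $d=2$ and $k\le2$. Every motion of a circuit $C$ has $\dot r_u=0$ for all $u\in V(C)$.
\end{proposition}

\begin{proof}
We use induction on $|V(C)|$. Assume that $V=V(C)$ and suppose that some motion of $C$ has $\dot r\ne0$. Together with the rotations about the centre it spans a $4$-dimensional space, so $|C|=\rank C+1\le 2n+k-3<2n$. Hence some vertex $v$ has at most three neighbours.

By Lemma~\ref{lem:vertex}(a), $v$ is tied, and then (b) gives $\dot r_u=0$ for $u\in N(v)\cup\{v\}$. Any other vertex $u$ is incident to an edge of $D\setminus T$, so $\dot r_u=0$ by (c) and induction. This contradicts $\dot r\neq0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.8]{NSTW}}]\label{thm:2d}
A generic framework $(G,\chi,p)$ on $r\mathbb{S}^2$ with $k\le2$ colours is independent if and only if $|F|\le r_2(F)+k(F)$ for all $F\subseteq E$. It is isostatic if and only if, in addition, $|E|=2|V|-3+\min\{k,|V|-3\}$.
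\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:fixed} on $V(F)$, where $\dim X=2|V(F)|+k(F)$. It gives $\rank F\le r_2(F)+k(F)$, with equality if every motion of $F$ has $\dot r=0$ on $V(F)$. So an independent set satisfies the counts. A dependent set contains a circuit $C$, and $|C|=r_2(C)+k(C)+1$ by Proposition~\ref{prop:2d}. The last assertion follows from (\ref{eq:total}).
\end{proof}

Apart from the small cases $|V|<k+3$, the required number of edges is $2|V|-3+k$, which is the form used in \cite{NSTW}.

\section{Concluding remarks}
\label{sec:concl}

1) If every vertex has its own colour, then every vertex of a circuit of edges is free and the colour constraints never appear. The argument then becomes a proof of Laman's theorem. In general the colour constraints are needed because deleting a tied vertex leaves a set that freezes some radii, and the induction must apply to the circuits which record this.

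\medskip\noindent
2) Lemma~\ref{lem:vertex} holds for all $d$ and $k$, but Proposition~\ref{prop:2d} fails for $k=3$. Take $K_5$ with two uncoloured vertices and three vertices of distinct colours. This is a circuit, and the translation orthogonal to the two uncoloured points changes the other three radii. Theorem~\ref{thm:2d} also fails for three colours, as shown in \cite[Figure 1]{NSTW}.

\end{document}
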